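\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\cC}{\underline{\mathcal C}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\Ninfty}{N_\infty}
\newcommand{\Pair}{\mathcal N_\infty\text{-}\mathrm{Pair}}
\newcommand{\Comp}{\mathrm{Comp}}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem*{motivatingexample}{Motivating Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
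\newtheorem{construction}[equation]{Construction}
\newtheorem{warning}[equation]{Warning}

\begin{document}

\title[Equivariant operad pairs]{Equivariant operad pairs and the distributivity of norms over transfers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Blumberg--Hill classification of $\Ninfty$ operads to pairs of $\Ninfty$ operads in which one acts on the other in the sense of May. For every topological group, we show that the homotopy theory of such pairs is equivalent to the poset of compatible pairs of indexing systems. For finite groups, this proves the realizability conjecture of Chan, Cho, Mehrle, Ocal, Osorno, Szczesny, and Verdugo.

We also determine exactly which operads can play the multiplicative role, and which indexing systems come from an $\Ninfty$ operad that acts on itself. Saturation was known to be necessary for the latter. We find a second obstruction, which is nontrivial for every noncyclic finite group, and we prove that there are no others.
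\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A ring has two operations, and a homotopy-coherent ring needs two operads. In May's theory of $E_\infty$ ring spaces \cite{May77,May09}, one operad $\cQ$ parametrizes sums, another operad $\cP$ parametrizes products, and the distributive law is an action of $\cP$ on $\cQ$. The standard example is the action of the linear isometries operad on the Steiner operad \cite{Steiner}. Other examples are scarce, since the existence of an action depends on the operads themselves and not only on their homotopy types.

In the presence of a group $G$, there are many homotopy types to choose from. For finite $G$, Blumberg and Hill attached to each $\Ninfty$ operad $\cO$ an indexing system $\cC(\cO)$, which lists the finite sets along which its algebras have transfers or norms. Their main theorem states that $\cC$ embeds the homotopy category of $\Ninfty$ operads fully faithfully in the poset of indexing systems \cite[Theorem 1.2]{BH15}. They conjectured that every indexing system occurs, and this was proved by Bonventre--Pereira \cite{BP}, Guti\'errez--White \cite{GW} (who allow compact Lie groups), and Rubin \cite{Rubin}. Thus an addition or a multiplication, taken alone, is classified by an indexing system. Taken together, they constrain each other.

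\begin{motivatingexample}
Let $G=C_2$. In a Tambara functor, the norm of a sum is given by
\[
n(a+b)=n(a)+n(b)+tr(a\bar b),
\]
so the norm forces the transfer. The terms on the right are the orbits of the $C_2$-set of functions $C_2\to\{a,b\}$. In general, a product indexed by $S$ of sums indexed by sets $T_s$ expands to a sum indexed by $\prod_{s\in S}T_s$, and the additive indexing system has to contain this set.
\end{motivatingexample}

A multiplicative indexing system $I$ and an additive indexing system $J$ that meet this requirement are called \emph{compatible}. The notion was introduced in \cite{BH22} in order to define bi-incomplete Tambara functors; see also \cite{Chan}. We write $\Comp(G)$ for the poset of compatible pairs $(I,J)$.

\begin{definition}
An \emph{$\Ninfty$ pair} $(\cP,\cQ)$ consists of reduced $\Ninfty$ operads $\cP$ and $\cQ$ and an action of $\cP$ on $\cQ$ (see Definition~\ref{def:action}).
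\end{definition}

Chan, Cho, Mehrle, Ocal, Osorno, Szczesny, and Verdugo \cite{CCM} showed that for finite $G$ the indexing systems of an $\Ninfty$ pair are compatible, and they conjectured that every compatible pair arises in this way. They realized several classes of pairs, including all those in which $J$ is complete. Aitken \cite[Corollary 3.16]{Aitken} then settled the case in which $G$ is abelian and $J$ comes from a little disks operad. Our main theorem proves the conjecture, for all groups, and places it in a classification. Let $\Pair$ be the category of $\Ninfty$ pairs, in which a map is a weak equivalence if both of its components are.

\begin{theorem}\label{thm:main}
For every topological group $G$, the functor $(\cP,\cQ)\mapsto(\cC(\cP),\cC(\cQ))$ induces an equivalence of categories
\[
\Ho(\Pair)\longrightarrow\Comp(G).
\]
In particular, every compatible pair of indexing systems is realized by an $\Ninfty$ pair. Moreover, every derived mapping space in $\Pair$ is empty or contractible.
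\end{theorem}

The classification of single $\Ninfty$ operads falls out of the proof (Corollary~\ref{cor:single}). The substance of the theorem is the existence statement, and here we can do better, by prescribing the multiplicative operad on the nose. For a reduced $G$-operad $\cP$, each binary operation $p$ determines two unary operations $p_1$ and $p_2$ by filling the other input with the nullary operation. Let $\perp$ be the closure of the set of pairs $(p_1,p_2)$, regarded as a relation on $\cP(1)$. A \emph{clique} is a finite set of pairwise related elements.

\begin{theorem}\label{thm:prescribed}
Let $\cP$ be a reduced $G$-operad and let $J$ be an indexing system. Then $\cP$ acts on some reduced $\Ninfty$ operad with indexing system $J$ if and only if
\begin{enumerate}
\item no $m\in\cP(1)$ satisfies $m\perp m$, and
\item for each $H\subset G$, every $H$-invariant clique in $\cP(1)$ distributes over $J$, in the sense of Definition~\ref{def:compatible}.
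\end{enumerate}
\end{theorem}

For instance, a linear isometries operad or a little disks operad can serve as the multiplicative operad for every compatible choice of $J$.

One can also ask for a single operad to play both roles. It is observed in \cite[\S1]{CCM} that its indexing system must then be saturated. Theorem~\ref{thm:main} realizes $(I,I)$ for every saturated $I$, but by two different operads, and in general this cannot be avoided.

\begin{theorem}\label{thm:self}
An indexing system $I$ is realized by a reduced $\Ninfty$ operad that acts on itself if and only if the following hold for all subgroups $K\subset H$ with $H/K$ finite.
\begin{enumerate}
\item If $H/K\in I(H)$ and $K\subset L\subset H$, then $H/L\in I(H)$; that is, $I$ is saturated.
\item If $\langle K,h\rangle/K\in I(\langle K,h\rangle)$ for every $h\in H$, then $H/K\in I(H)$.
\end{enumerate}
For a finite group $G$, the first condition implies the second for all $I$ if and only if $G$ is cyclic.
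\end{theorem}

All three theorems rest on one construction. We start from Szczesny's intersection monoids \cite{Szczesny}, which were used to produce operad pairs in \cite{CCM}. The pairwise disjoint tuples in such a monoid form an operad. The difficulty is that the commutation relations needed for an action create unwanted fixed points in this operad. We impose the relations freely, which gives a partially commutative monoid in the sense of Cartier and Foata \cite{CF}, and we keep only those tuples that can be separated by successive cuts. These are analogous to Dunn's decomposable configurations of little cubes \cite{Dunn}. The cuts at a given depth map an invariant tuple to an indexed product of admissible sets, and compatibility is exactly what is needed to control that product.

\begin{remark}
All actions in this paper are strict; for an $\infty$-categorical notion of operad pair, see \cite{Fan}. Our additive operads are built for the purpose, so we do not settle the question, recalled in \cite{CCM}, of whether the Steiner operad itself has a self-action.
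\end{remark}

The paper is organized as follows. Section~\ref{sec:conv} fixes conventions, and Section~\ref{sec:pairs} reviews indexing systems and actions. In Section~\ref{sec:split} we carry out the main construction and compute its admissible sets. Theorems~\ref{thm:main}, \ref{thm:prescribed}, and~\ref{thm:self} are proved in Sections~\ref{sec:hocat}, \ref{sec:prescribed}, and~\ref{sec:self}, respectively. The appendix contains two lemmas of point-set topology.

\section{Conventions on groups and operads}\label{sec:conv}

Spaces are compactly generated and weak Hausdorff, $G$ is a group in this category, and subgroups are closed. A finite $H$-set is a finite discrete $H$-space, and $H_t$ is the stabilizer of a point $t$. Any finite $H$-invariant subset of a $G$-space is a finite $H$-set. When $G$ is discrete, the monoids built in Sections~\ref{sec:hocat} and~\ref{sec:self} are discrete, and their topology can be ignored.

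It is convenient to index operads on finite sets. Thus a $G$-operad $\cO$ has a $G$-space $\cO(T)$ for each finite set $T$, functorial in bijections, a $G$-fixed unit $1\in\cO(1)$, and equivariant composition maps
\[
\gamma\colon\cO(S)\times\prod_{s\in S}\cO(T_s)\to\cO\Big(\coprod_{s\in S}T_s\Big).
\]
We write $\cO(n)$ for $\cO(\{1,\dots,n\})$. The operad is \emph{reduced} if $\cO(\emptyset)$ is a single point $*$, and \emph{$\Sigma$-free} if each $\Sigma_n$ acts freely on $\cO(n)$.

If $T$ is a finite $H$-set, then $H$ acts on $\cO(T)$ through both $G$ and $T$. We call $T$ \emph{admissible} for $\cO$ if $\cO(T)^H\neq\emptyset$, and we write $\cC(\cO)(H)$ for the class of admissible $H$-sets. Numbering the elements of $T$ identifies $\cO(T)^H$ with $\cO(n)^{\Gamma}$, where $\Gamma\subset G\times\Sigma_n$ is the graph of the action homomorphism $H\to\Sigma_n$. Every subgroup that meets $\Sigma_n$ trivially is such a graph.

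Following \cite{BH15}, an \emph{$\Ninfty$ operad} is a $\Sigma$-free $G$-operad $\cO$ such that, for all $n\geq0$, the space $\cO(n)^G$ is nonempty and $\cO(n)^\Gamma$ is empty or weakly contractible for each $\Gamma\subset G\times\Sigma_n$. A \emph{weak equivalence} is a map that induces weak equivalences on all these fixed point spaces. Hence a map of $\Ninfty$ operads is a weak equivalence exactly when its source and target have the same admissible sets.

\section{Compatible indexing systems and operad pairs}\label{sec:pairs}

In this section we recall the two sides of the classification and construct the functor between them.

\subsection{Indexing systems}

Let $S$ be a finite $H$-set. An \emph{$H$-family} $(T_s)_{s\in S}$ is the family of fibers of a map of finite $H$-sets $T\to S$. Each $T_s$ is an $H_s$-set, and the set of sections $\prod_sT_s$ is an $H$-set via $(h\tau)(hs)=h\tau(s)$.

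\begin{definition}\label{def:indexing}
An \emph{indexing system} $I$ assigns to each subgroup $H$ a class $I(H)$ of finite $H$-sets, subject to two conditions.
\begin{enumerate}
\item[(I1)] These classes contain the trivial sets and are closed under isomorphism, restriction, conjugation, and passage to invariant subsets.
\item[(I2)] If $S\in I(H)$ and $(T_s)_{s\in S}$ is an $H$-family with $T_s\in I(H_s)$ for all $s$, then $\coprod_sT_s\in I(H)$.
\end{enumerate}
We call an $H$-family \emph{$I$-admissible} if $T_s\in I(H_s)$ for all $s$.
\end{definition}

Condition (I2) includes closure under disjoint unions, Cartesian products, and self-induction, and it follows from these by decomposing $S$ into orbits. For finite $G$ we therefore recover the definition of \cite{BH15}.

\begin{definition}\label{def:compatible}
A finite $H$-set $S$ \emph{distributes over} an indexing system $J$ if $\prod_sT_s\in J(H)$ for every $J$-admissible $H$-family $(T_s)_{s\in S}$. A pair $(I,J)$ is \emph{compatible} if, for every $H$, all members of $I(H)$ distribute over $J$. We order compatible pairs by inclusion in both variables.
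\end{definition}

It suffices to test orbits $S=H/K$, for which the product is coinduced from $K$. For finite $G$ this is the criterion of \cite{BH22}, where the additive system is written first. The next observation is also from \cite{BH22}.

\begin{lemma}\label{lem:powerset}
If $H/K$ distributes over $J$ and $K\subset L\subset H$, then $H/L\in J(H)$.
\end{lemma}

\begin{proof}
The family given by the projection $H/K\times\{0,1\}\to H/K$ shows that the set of subsets of $H/K$ is in $J(H)$. The subset $L/K$ has stabilizer $L$.
\end{proof}

\subsection{Actions}

The following is May's definition \cite{May77,May09}. Indexing on finite sets absorbs the permutations that appear in his formulas.

\begin{definition}\label{def:action}
Let $\cP$ and $\cQ$ be reduced $G$-operads. An \emph{action} of $\cP$ on $\cQ$ consists of $G$-maps
\[
\lambda\colon\cP(S)\times\prod_{s\in S}\cQ(T_s)\to\cQ\Big(\prod_{s\in S}T_s\Big),
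\]
natural in bijections of $S$ and of the $T_s$, such that
\begin{align}
\lambda\big(\gamma(p;(p^s)_s);(q^{s,r})_{s,r}\big)&=\lambda\big(p;(\lambda(p^s;(q^{s,r})_r))_s\big),\tag{A1}\\
\lambda\big(p;(\gamma(q^s;(q^{s,t})_t))_s\big)&=\gamma\big(\lambda(p;(q^s)_s);(\lambda(p;(q^{s,\tau(s)})_s))_\tau\big),\tag{A2}\\
\lambda(1;q)=q,\qquad&\lambda(p;(1)_s)=1.\tag{A3}
\end{align}
In (A2), we have $q^s\in\cQ(T_s)$ and $q^{s,t}\in\cQ(U_{s,t})$, the index $\tau$ runs over $\prod_sT_s$, and we identify $\prod_s\coprod_tU_{s,t}$ with $\coprod_\tau\prod_sU_{s,\tau(s)}$. The empty set is allowed throughout; for $S=\emptyset$, (A3) says that $\lambda(*;)=1$.

A map of pairs is a pair of operad maps that commutes with $\lambda$.
\end{definition}

Suppose that $(T_s)_{s\in S}$ is a $\cC(\cQ)$-admissible $H$-family. By choosing fixed points over orbit representatives in $S$ and translating them, we find $q^s\in\cQ(T_s)$ with $hq^s=q^{hs}$ for all $h\in H$. We call this an \emph{equivariant choice}. For finite groups, the following is proved in \cite{BH15} and \cite{CCM}.

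\begin{proposition}\label{prop:functor}
The admissible sets of an $\Ninfty$ operad form an indexing system, and those of an $\Ninfty$ pair form a compatible pair. Thus we have a functor $\cC\colon\Pair\to\Comp(G)$.
\end{proposition}

\begin{proof}
In (I1), only closure under subsets is not immediate. If $T'\subset T$ is invariant and $q\in\cO(T)^H$, we compose $q$ with $1$ at the points of $T'$ and with a $G$-fixed nullary operation elsewhere, and we get a point of $\cO(T')^H$. For (I2), if $p\in\cO(S)^H$ and $(q^s)$ is an equivariant choice, then $\gamma(p;(q^s))$ is $H$-fixed. Likewise $\lambda(p;(q^s))$ is $H$-fixed for $p\in\cP(S)^H$, which gives compatibility. Finally, maps of operads carry fixed points to fixed points.
\end{proof}

\section{Split families and their admissible sets}\label{sec:split}

We now build a $\Sigma$-free operad with prescribed admissible sets and a prescribed operad acting on it. Contractibility plays no role until the next section.

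\subsection{Intersection monoids}

The following notion is due to Szczesny \cite{Szczesny}; we use it equivariantly and require the relation to be closed.

\begin{definition}
An \emph{intersection $G$-monoid} is a topological monoid $M$, on which $G$ acts by automorphisms, with a closed, symmetric, $G$-invariant relation $\perp$ such that
\begin{enumerate}
\item $x\perp x$ never holds, and
\item $x\perp y$ implies $zxu\perp zyv$ for all $z,u,v\in M$.
\end{enumerate}
A \emph{clique} is a finite subset in which any two distinct elements are related.
\end{definition}

Let $\cO_M(T)\subset M^T$ be the space of families $(x_t)$ with $x_t\perp x_{t'}$ whenever $t\neq t'$. The composition
\[
\gamma\big(x;(y^t)_t\big)=(x_t\,y^t_u)_{t,u}
\]
makes $\cO_M$ a reduced $G$-operad. Its families are injective, so it is $\Sigma$-free. An $H$-set is admissible for $\cO_M$ exactly when it is isomorphic to an $H$-invariant clique.

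\subsection{A partially commutative monoid}

Fix an indexing system $J$, and put
\[
B=B_J=\coprod_{(H,T)}G\times_HT,
\]
where $H$ runs over the subgroups of $G$ and $T$ over the members of $J(H)$ with underlying set $\{1,\dots,n\}$ for some $n\geq1$. A \emph{block} is a fiber of one of the projections $G\times_HT\to G/H$. The blocks are finite, they partition $B$, and $G$ permutes them. By construction and (I1):
\begin{enumerate}
\item[(B1)] if a subgroup $H$ preserves a block $D$, then $D\in J(H)$;
\item[(B2)] every nonempty member of $J(H)$ is isomorphic to an $H$-invariant block.
\end{enumerate}

\begin{construction}\label{cons:F}
For an intersection $G$-monoid $M$, let $F_J(M)$ be the monoid generated by \emph{letters} $[m,b]\in M\times B$, subject to the relations
\[
[m,b][m',b']=[m',b'][m,b]\qquad\text{whenever }m\perp m'.
\]
We call $m$ the \emph{coordinate} of $[m,b]$. Two words represent the same element exactly when they differ by a sequence of such swaps of adjacent letters, so each element has a well-defined multiset of letters. We give $F_J(M)$ the quotient topology from the space of words (see Lemma~\ref{lem:closed}).

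The group $G$ acts diagonally on letters. The monoid $M$ acts on $F_J(M)$ by endomorphisms, via $m\cdot[m',b]=[mm',b]$; this respects the relations because left multiplication preserves $\perp$. We have $g(m\cdot x)=(gm)\cdot(gx)$. Since $m\perp m'$ implies $mu\perp m'v$, we also have
\begin{equation}\label{eq:commute}
(m\cdot x)(m'\cdot y)=(m'\cdot y)(m\cdot x)\qquad\text{whenever }m\perp m'.
\end{equation}
\end{construction}

For the rest of this section we write $N=F_J(M)$. All that we need to know about the word problem in $N$ is contained in the next lemma, which is a form of the Cartier--Foata normal form \cite{CF}.

\begin{lemma}\label{lem:layers}
To each $x\in N$ and $d\geq1$ one can attach a set $\Lambda_d(x)$ of letters of $x$ with the following properties.
\begin{enumerate}
\item $\Lambda_d(gx)=g\Lambda_d(x)$ for all $g\in G$.
\item If $[m,b]$ and $[m',b']$ are distinct elements of $\Lambda_d(x)$, then $m\perp m'$. In particular, an element of $\Lambda_d(x)$ is determined by its coordinate.
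\item Given $w\in N$ and $m\in M$, there is a $d$ such that $[m,b]\in\Lambda_d(w[m,b]y)$ for all $b\in B$ and $y\in N$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a word $[m_1,b_1]\cdots[m_k,b_k]$, define the depth of the $j$th letter recursively by
\[
d_j=1+\max\{d_i\mid i<j\text{ and }m_i\not\perp m_j\},
\]
where the maximum of the empty set is $0$. If $m_j\perp m_{j+1}$, then neither of these two letters enters the formula for the depth of the other. Swapping them therefore leaves the depth of every letter unchanged. So the set $\Lambda_d(x)$ of letters of depth $d$ depends only on the element $x$ that the word represents.

Part (1) holds because $\perp$ is invariant. If $i<j$ and $m_i\not\perp m_j$, then $d_i<d_j$, which gives (2). The depth of a letter depends only on its coordinate and on the letters before it, which gives (3).
\end{proof}

\begin{definition}
A \emph{cut} of a finite family $(x_t)_{t\in T}$ in $N$ is a triple $(w,m,\beta)$, where $w\in N$, $m\in M$, and $\beta\colon T\to B$ is a nonconstant function with image in a single block, such that
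\[
x_t\in w\,[m,\beta(t)]\,N\qquad\text{for all }t\in T.
\]
We write $x\perp y$ if the two-member family $(x,y)$ has a cut. A family is \emph{split} if its restriction to every subset of $T$ with at least two elements has a cut. Let $\cS_J(M)(T)\subset N^T$ be the subspace of split families.
\end{definition}

\begin{lemma}\label{lem:suboperad}
With this relation $N$ is an intersection $G$-monoid, and $\cS_J(M)$ is a reduced sub-$G$-operad of $\cO_N$.
\end{lemma}

\begin{proof}
The relation is symmetric and invariant, and it is closed by Lemma~\ref{lem:closed}. If $(w,m,\beta)$ is a cut of $(x_t)$, then $(zw,m,\beta)$ is a cut of $(zx_tu_t)$ for any $z$ and $u_t$ in $N$. If $x\perp x$, then Lemma~\ref{lem:layers}(3) puts two distinct letters with the same coordinate in some $\Lambda_d(x)$, contrary to Lemma~\ref{lem:layers}(2). This proves the first claim.

Split families lie in $\cO_N$ and are preserved by $G$ and by reindexing. Families with at most one member are split. Now let $x=(x_t)_{t\in T}$ and $y^t=(y^t_u)_{u\in U_t}$ be split, and let $V\subset\coprod_tU_t$ have at least two elements. If $V$ lies in one $U_t$, then a cut $(w,m,\beta)$ of $y^t|_V$ gives the cut $(x_tw,m,\beta)$ of $(x_ty^t_u)_{(t,u)\in V}$. Otherwise the image of $V$ in $T$ has at least two elements, and a cut of $x$ on that image pulls back to a cut on $V$.
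\end{proof}

The passage from an action of monoids to an action of operads goes back to \cite{CCM}. We include the verification, since we also need to know that split families are preserved.

\begin{proposition}\label{prop:action}
The operad $\cO_M$ acts on $\cO_N$ and on $\cS_J(M)$ by the formula
\[
\lambda\big((m_s)_s;(x^s)_s\big)_\tau=\prod_{s\in S}m_s\cdot x^s_{\tau(s)},\qquad\tau\in\prod_{s\in S}T_s.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:commute} the product is independent of the order of the factors. Hence the formula is natural in bijections, and it is visibly continuous and equivariant.

Let $V\subset\prod_sT_s$ have at least two elements, and choose $s$ so that the projection $V_s$ of $V$ to $T_s$ has at least two elements. Suppose that $(w,m,\beta)$ is a cut of $x^s|_{V_s}$. Writing the $s$th factor first, we see that
\[
\big(m_s\cdot w,\ m_sm,\ \tau\mapsto\beta(\tau(s))\big)
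\]
is a cut of the product family on $V$. Thus $\lambda$ preserves split families. The case $|V|=2$ shows that it preserves $\cO_N$.

Since $M$ acts by endomorphisms, (A3) is clear, and (A1) is the identity
\[
\prod_{s,r}(m_sm^s_r)\cdot x^{s,r}=\prod_sm_s\cdot\Big(\prod_rm^s_r\cdot x^{s,r}\Big)
\]
for elements $x^{s,r}\in N$. Each component of (A2) is an instance of
\[
\prod_sm_s\cdot(x^sy^s)=\Big(\prod_sm_s\cdot x^s\Big)\Big(\prod_sm_s\cdot y^s\Big)
\]
for elements $x^s,y^s\in N$. This holds because factors with different indices $s$ commute.
\end{proof}

\subsection{Computing the admissible sets}

We come to the central step.

\begin{theorem}\label{thm:core}
Suppose that, for every subgroup $H$, every $H$-invariant clique in $M$ distributes over $J$. Then $\cC(\cS_J(M))=J$.
\end{theorem}

\begin{proof}
If $D$ is an $H$-invariant block, then $([1,b])_{b\in D}$ is an $H$-fixed split family. By (B2), every member of $J(H)$ is admissible.

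Conversely, let $T$ be a finite $H$-set and let $(x_t)_{t\in T}$ be a split family with $x_{ht}=hx_t$. We prove that $T\in J(H)$ by induction on $|T|$, for all $H$ at once. If $|T|\leq1$, then $T$ is a trivial $H$-set, so assume that $|T|\geq2$.

For $d\geq1$, consider those $m\in M$ for which there is a nonconstant function $\beta_m\colon T\to B$, with image in a single block $D_m$, such that
\[
[m,\beta_m(t)]\in\Lambda_d(x_t)\qquad\text{for all }t\in T.
\]
Let $S$ be the set of these $m$. The family has a cut, so by Lemma~\ref{lem:layers}(3) we can fix a $d$ for which $S$ is nonempty. By Lemma~\ref{lem:layers}(2), the set $S$ is a clique, and $\beta_m$ and $D_m$ are determined by $m$. By Lemma~\ref{lem:layers}(1), the set $S$ is $H$-invariant, and
\[
\beta_{hm}(ht)=h\beta_m(t),\qquad D_{hm}=hD_m.
\]
Thus $(D_m)_{m\in S}$ is an $H$-family, and it is $J$-admissible by (B1). The hypothesis on $M$ shows that $\prod_{m\in S}D_m\in J(H)$.

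The displayed identities also say that
\[
\beta=(\beta_m)_{m\in S}\colon T\longrightarrow\prod_{m\in S}D_m
\]
is an $H$-map. It is nonconstant, so each fiber $\beta^{-1}(c)$ is smaller than $T$. The restriction of $(x_t)$ to this fiber is split and $H_c$-equivariant, so $\beta^{-1}(c)\in J(H_c)$ by induction. Now (I2) gives $T\in J(H)$.
\end{proof}

\begin{warning}\label{warn:klein}
The theorem fails for the larger operad $\cO_N$. Let $G=\{e,h_1,h_2,h_3\}$ be the Klein four-group, and let $J$ consist of the trivial $G$-sets and all finite $H$-sets for $H\neq G$. Suppose that $M$ contains a clique of three $G$-fixed elements $m_1,m_2,m_3$. Choose $b_i\in B$ such that $b_i$ and $h_ib_i$ are distinct points of one block. Then $x=[m_1,b_1][m_2,b_2][m_3,b_3]$ satisfies $x\perp h_ix$ for each $i$, so its orbit is a free clique, although $G/e\notin J(G)$. This phenomenon is the source of condition (2) in Theorem~\ref{thm:self}.
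\end{warning}

The same construction supplies the multiplicative operad. Regard the trivial monoid $\{1\}$ as an intersection $G$-monoid with the empty relation, and put $M_I=F_I(\{1\})$. This is the free monoid on $B_I$.

\begin{corollary}\label{cor:free}
For every indexing system $I$, we have $\cC(\cO_{M_I})=I$.
\end{corollary}

\begin{proof}
Sets with at most one element distribute over $I$, so $\cC(\cS_I(\{1\}))=I$ by Theorem~\ref{thm:core}. It remains to see that every clique in $M_I$ with at least two elements has a cut, for then $\cO_{M_I}=\cS_I(\{1\})$.

Two words are related exactly when neither is a prefix of the other and the first letters at which they differ lie in one block. Let $w$ be the longest common prefix of the words in the clique. It is a proper prefix of each of them. The letters that follow $w$ are not all equal, and any two of them lie in one block. This is a cut.
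\end{proof}

\section{The homotopy category of $\Ninfty$ pairs}\label{sec:hocat}

\subsection{Realization}

For a space $X$, let $EX$ be the geometric realization of the simplicial space $[k]\mapsto X^{k+1}$. This is the usual device for turning combinatorial operads into $\Ninfty$ operads; see \cite{GM,Rubin}. The functor $E$ preserves finite products, so it carries reduced $G$-operads and actions to reduced $G$-operads and actions. Lemma~\ref{lem:E} has the following consequence.

\begin{lemma}\label{lem:EO}
If $\cO$ is a reduced $\Sigma$-free $G$-operad with $\cO(n)^G\neq\emptyset$ for all $n$, then $E\cO$ is a reduced $\Ninfty$ operad and $\cC(E\cO)=\cC(\cO)$. \qed
\end{lemma}

\begin{theorem}\label{thm:realize}
For every compatible pair $(I,J)$, the operads
\[
\cP=E\cO_{M_I}\qquad\text{and}\qquad\cQ=E\cS_J(M_I)
\]
form an $\Ninfty$ pair with $\cC(\cP)=I$ and $\cC(\cQ)=J$.
\end{theorem}

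\begin{proof}
By Corollary~\ref{cor:free}, $\cC(\cO_{M_I})=I$. In particular, the $H$-invariant cliques of $M_I$ lie in $I(H)$, and so they distribute over $J$. Theorem~\ref{thm:core} gives $\cC(\cS_J(M_I))=J$. Both operads are reduced and $\Sigma$-free, and they have $G$-fixed points in every arity because indexing systems contain the trivial sets. The first acts on the second by Proposition~\ref{prop:action}. Now apply $E$ and Lemma~\ref{lem:EO}.
\end{proof}

\begin{remark}
An inclusion of indexing systems induces an inclusion of the spaces $B$, so this construction is a functor $\Comp(G)\to\Pair$ and a strict section of $\cC$. If $G$ is discrete, then $\cP(n)$ and $\cQ(n)$ are $G\times\Sigma_n$-CW complexes. For other groups we assert only the conditions on fixed points that define an $\Ninfty$ operad.
\end{remark}

\subsection{Mapping spaces}

The rest of the classification is formal. As in \cite[\S5]{BH15}, the point is that products of operads realize intersections of indexing systems. Derived mapping spaces are those of the $\infty$-categorical localization, formed in a larger universe. We use two standard facts \cite[\S7.1]{Cisinski}: localization commutes with finite products of categories with weak equivalences, and an adjunction in which both functors preserve weak equivalences induces an adjunction between the localizations.

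\begin{proposition}\label{prop:maps}
For $\Ninfty$ pairs $X$ and $Y$, the derived mapping space $\Map(X,Y)$ is contractible if $\cC(X)\subset\cC(Y)$, and it is empty otherwise.
\end{proposition}

\begin{proof}
The category $\Pair$ has binary products, formed levelwise, and $\cC(X\times Y)=\cC(X)\cap\cC(Y)$. The weak equivalences are exactly the maps that $\cC$ sends to identities. So $\cC$ factors through the localization, and $\Map(X,Y)$ is empty unless $\cC(X)\subset\cC(Y)$. If this inclusion holds, then the first arrow in $X\leftarrow X\times Y\to Y$ is a weak equivalence, and $\Map(X,Y)$ is nonempty.

The product functor and its left adjoint, the diagonal functor, preserve weak equivalences. By the facts recalled above, $Y\times Y$ is still a product in the localization. The diagonal $Y\to Y\times Y$ is a weak equivalence. Hence, for $Z=\Map(X,Y)$, the diagonal $Z\to Z\times Z$ is an equivalence. If $Z$ is nonempty, this forces it to be connected with trivial homotopy groups.
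\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The functor exists by Proposition~\ref{prop:functor}. It is surjective on objects by Theorem~\ref{thm:realize}. Proposition~\ref{prop:maps} computes the mapping spaces and shows that it is fully faithful on the homotopy category.
\end{proof}

\begin{corollary}\label{cor:single}
For every topological group $G$, the localization of the category of $\Ninfty$ operads at the weak equivalences is equivalent to the poset of indexing systems.
\end{corollary}

\begin{proof}
The operad $E\cO_{M_I}$ realizes $I$, and the proof of Proposition~\ref{prop:maps} applies unchanged to single operads.
\end{proof}

\section{Prescribing the multiplicative operad}\label{sec:prescribed}

Let $\cP$ be a reduced $G$-operad. For $p\in\cP(S)$ and $s\in S$, let $p_s\in\cP(1)$ be obtained by composing $p$ with $1$ at $s$ and with $*$ elsewhere. Associativity gives
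\begin{equation}\label{eq:components}
\gamma(p;(q^s)_s)_{(s,t)}=p_s\,q^s_t.
\end{equation}
As in the introduction, $\perp$ denotes the closure in $\cP(1)\times\cP(1)$ of the set of pairs $(p_1,p_2)$ with $p\in\cP(2)$. This relation is symmetric and invariant. By \eqref{eq:components} and continuity, $x\perp y$ implies $zxu\perp zyv$. Moreover, $p_s\perp p_{s'}$ for any $p\in\cP(S)$ and $s\neq s'$. So if $\perp$ is irreflexive, then $\cP(1)$ is an intersection $G$-monoid, and $p\mapsto(p_s)_s$ is a map of $G$-operads $\cP\to\cO_{\cP(1)}$.

We show next that the relations imposed in Construction~\ref{cons:F} hold in any operad on which $\cP$ acts. For $q\in\cQ(T)$ and $q'\in\cQ(T')$, write
\[
q\boxtimes q'=\gamma(q;(q')_{t\in T})\in\cQ(T\times T').
\]
This product is associative. On $\cQ(1)$ it is the monoid multiplication.

\begin{lemma}\label{lem:interchange}
Suppose that $\cP$ acts on $\cQ$, and write $m\cdot q=\lambda(m;q)$ for $m\in\cP(1)$. Then $q\mapsto m\cdot q$ is an endomorphism of the underlying operad of $\cQ$. If $m\perp m'$, then
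\[
(m\cdot q)\boxtimes(m'\cdot q')=(m'\cdot q')\boxtimes(m\cdot q)
\]
under the flip $T\times T'\cong T'\times T$.
\end{lemma}

\begin{proof}
The first claim is the case of (A2) and (A3) in which $S$ is a point. The second is a closed condition on $(m,m')$, so we may assume that $(m,m')=(p_1,p_2)$ for some $p\in\cP(2)$. Since $p_1=\gamma(p;1,*)$, axioms (A1) and (A3) give $p_1\cdot q=\lambda(p;q,1)$. Similarly $p_2\cdot q'=\lambda(p;1,q')$. Applying (A2) to $q=\gamma(q;(1)_t)$ and $q'=\gamma(1;q')$, we find
\[
\lambda(p;q,q')=\lambda(p;q,1)\boxtimes\lambda(p;1,q')=(p_1\cdot q)\boxtimes(p_2\cdot q').
\]
Applying it instead to $q=\gamma(1;q)$ and $q'=\gamma(q';(1)_{t'})$ gives the product in the other order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prescribed}]
Suppose that $\cP$ acts on a reduced $\Ninfty$ operad $\cQ$ with $\cC(\cQ)=J$. If $m\perp m$, choose $q\in\cQ(2)$. By Lemma~\ref{lem:interchange}, $(m\cdot q)\boxtimes(m\cdot q)$ is fixed by the flip of $\{1,2\}\times\{1,2\}$. This contradicts $\Sigma$-freeness, so (1) holds.

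Let $S\subset\cP(1)$ be an $H$-invariant clique, let $(T_m)_{m\in S}$ be a $J$-admissible $H$-family, and make an equivariant choice $q^m\in\cQ(T_m)$. By Lemma~\ref{lem:interchange}, the $\boxtimes$-product of the elements $m\cdot q^m$ is a point of $\cQ(\prod_mT_m)$ that does not depend on the order of the factors. Since $h(m\cdot q^m)=(hm)\cdot q^{hm}$, the group $H$ only permutes the factors. So this point is $H$-fixed, and (2) holds.

Conversely, assume (1) and (2), and put $M=\cP(1)$. By Theorem~\ref{thm:core} and Lemma~\ref{lem:EO}, $E\cS_J(M)$ is a reduced $\Ninfty$ operad with indexing system $J$. The operad $E\cO_M$ acts on it by Proposition~\ref{prop:action}. We restrict this action along the operad maps $\cP\to\cO_M\to E\cO_M$, where the second is the inclusion of the vertices.
\end{proof}

\begin{corollary}
Let $G$ be finite, and let $\cP$ be the linear isometries operad $\cL(U)$ or the little disks operad $\cD(U)$ of a universe $U$. Then $\cP$ acts on a reduced $\Ninfty$ operad with indexing system $J$ if and only if $(\cC(\cP),J)$ is compatible.
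\end{corollary}

\begin{proof}
Two isometries are the components of a binary operation exactly when their images are orthogonal. Two little disks $v\mapsto av+b$ and $v\mapsto a'v+b'$ are the components of a binary operation exactly when $|b-b'|\geq a+a'$. Both conditions are closed and irreflexive. In both cases an operation is the same thing as a family satisfying the condition pairwise, so the invariant cliques are, up to isomorphism, the admissible sets.
\end{proof}

\begin{example}
If $\cP(1)$ is a point and $\cP(2)$ is nonempty, then $1\perp1$. So the equivariant Barratt--Eccles operad acts on no $\Ninfty$ operad. Thus Theorem~\ref{thm:main} cannot be strengthened to allow an arbitrary model of the multiplicative homotopy type.
\end{example}

\section{$\Ninfty$ operads that act on themselves}\label{sec:self}

In this section we prove Theorem~\ref{thm:self}. We call an indexing system \emph{cyclically closed} if it satisfies condition (2) of that theorem. Note that a subgroup $K$ of finite index in $H$ is open in $H$, so that $\langle K,h\rangle$ is automatically closed.

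\subsection{The obstructions}

\begin{proposition}\label{prop:necessary}
If a reduced $\Ninfty$ operad $\cO$ acts on itself, then $I=\cC(\cO)$ is saturated and cyclically closed.
\end{proposition}

\begin{proof}
The pair $(I,I)$ is compatible by Proposition~\ref{prop:functor}, so $I$ is saturated by Lemma~\ref{lem:powerset}.

Suppose that $\langle K,h\rangle/K$ is admissible for every $h\in H$, and let $h_1,\dots,h_n$ represent the nontrivial cosets in $H/K$. For each $i$, choose an $L_i$-fixed point of $\cO(L_i/K)$, where $L_i=\langle K,h_i\rangle$. Its component $x_i\in\cO(1)$ at the identity coset is $K$-fixed and satisfies $x_i\perp h_ix_i$. Let $m_1,\dots,m_n$ be the components of a point of $\cO(n)^G$, and set
\[
x=\prod_{i=1}^nm_i\cdot x_i\in\cO(1).
\]
The factors commute by Lemma~\ref{lem:interchange}. The $m_i$ are $G$-fixed, so $hx=\prod_im_i\cdot(hx_i)$ for $h\in H$. In particular, $x$ is $K$-fixed.

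Continuous operad endomorphisms preserve $\perp$, so $m_i\cdot x_i\perp m_i\cdot(h_ix_i)$. Writing the $i$th factor first in both $x$ and $h_ix$, we conclude that $x\perp h_ix$. Hence $hx\perp h'x$ whenever $hK\neq h'K$. By Theorem~\ref{thm:prescribed}(1), the orbit $Hx$ is a clique isomorphic to $H/K$. By Theorem~\ref{thm:prescribed}(2) it distributes over $I$, and Lemma~\ref{lem:powerset} gives $H/K\in I(H)$.
\end{proof}

\subsection{A fixed point of the construction}

Fix an indexing system $I$, and write $F=F_I$ and $B=B_I$. We will solve the equation $F(N)=N$.

Say that $M$ is a \emph{summand} of an intersection $G$-monoid $M'$ if it is an open and closed invariant submonoid with the induced relation. In that case $F(M)$ is a summand of $F(M')$. Indeed, the words with all coordinates in $M$ form an open and closed set that is stable under swaps, and a cut of a family of such words involves only letters of those words.

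\begin{construction}
Let $N_0=\{1\}$ and $N_{r+1}=F(N_r)$. The empty word makes $N_0$ a summand of $N_1=M_I$, and applying $F$ repeatedly makes $N_r$ a summand of $N_{r+1}$. Let $N=\bigcup_rN_r$, topologized so that each $N_r$ is open. This is an intersection $G$-monoid. A word has only finitely many coordinates, so
\[
F(N)=\bigcup_rF(N_r)=\bigcup_rN_{r+1}=N
\]
as intersection $G$-monoids. By Proposition~\ref{prop:action}, the operad $\cO_N$ acts on itself.
\end{construction}

Define the \emph{support} of an element of $N$ recursively: $\supp(1)=\emptyset$, and for $x\in N_{r+1}$ the set $\supp(x)\subset B$ is the union of the sets $\{b\}\cup\supp(m)$ over the letters $[m,b]$ of $x$. It is finite, and $\supp(gx)=g\supp(x)$. By induction on $r$, an element of $G$ that fixes $\supp(x)$ pointwise also fixes $x$.

\begin{proposition}\label{prop:sufficient}
If $I$ is saturated and cyclically closed, then $\cC(\cO_N)=I$.
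\end{proposition}

\begin{proof}
Since $M_I\subset N$, Corollary~\ref{cor:free} gives $I\subset\cC(\cO_N)$. For the converse, let $T\subset N$ be an $H$-invariant clique. Let $B_0$ be the union of the supports of its elements. This is a finite $H$-set; let $A\subset H$ be the kernel of the action. Then $A$ is normal of finite index, and it acts trivially on the $H$-invariant set
\[
N'=\{x\in N\mid\supp(x)\subset B_0\},
\]
which contains $T$. For the rest of the proof we consider only the finitely many subgroups between $A$ and $H$. Call such a subgroup $R$ \emph{rigid} if there is no $K$ with $A\subset K\subsetneq R$ and $R/K\in I(R)$. Thus $A$ is rigid. If $R$ is rigid, then $R$ acts trivially on every member of $I(R)$ on which $A$ acts trivially.

\smallskip
\emph{Step 1: every $L$ contains a largest rigid subgroup $L^\circ$, and $L/L^\circ\in I(L)$.}
Choose $L^\circ$ minimal such that $A\subset L^\circ\subset L$ and $L/L^\circ\in I(L)$. It is rigid by (I2). If $R\subset L$ is rigid, then $R$ acts trivially on $L/L^\circ$, because the restriction of this set lies in $I(R)$ and $A$ acts trivially on it. So $R\subset L^\circ$.

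\smallskip
\emph{Step 2: every rigid $R\neq A$ has the form $\langle K,h\rangle$ with $K\subsetneq R$ rigid.}
Let $K$ be maximal among the rigid proper subgroups of $R$. Suppose that $L=\langle K,h\rangle$ is proper in $R$ for every $h\in R$. Each $L^\circ$ is then a rigid proper subgroup containing $K$, so $L^\circ=K$ and $L/K\in I(L)$. Since $I$ is cyclically closed, $R/K\in I(R)$. This contradicts the rigidity of $R$.

\smallskip
\emph{Step 3: a rigid subgroup $R$ acts trivially on every $R$-invariant clique in $N'$.}
We use induction on $|R/A|$, the case $R=A$ being clear. Write $R=\langle K,h\rangle$ as in Step 2, so that the assertion holds for $K$. We claim that
\begin{equation}\label{eq:claim}
\text{no $K$-fixed element $x\in N'$ satisfies $x\perp hx$.}
\end{equation}
This suffices: an element $x$ of an $R$-invariant clique is $K$-fixed, and it satisfies either $hx=x$ or $x\perp hx$.

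Suppose that $x$ is a counterexample to \eqref{eq:claim}, lying in $N_r$ with $r$ as small as possible. Then $r\geq1$ and $N_r=F(N_{r-1})$. By Lemma~\ref{lem:layers}(3), there are $d\geq1$, $m\in N_{r-1}$, and distinct points $b,b'$ of one block $D$ such that $[m,b]\in\Lambda_d(x)$ and $[m,b']\in\Lambda_d(hx)$. Thus both
\[
[m,b]\qquad\text{and}\qquad[h^{-1}m,h^{-1}b']
\]
lie in $\Lambda_d(x)$. The coordinates of the letters in $\Lambda_d(x)$ form a $K$-invariant clique in $N'$, so $K$ fixes each of them. These letters are determined by their coordinates, so $K$ fixes both $m$ and $b$.

If $h^{-1}m\neq m$, then $m\perp h^{-1}m$, and hence $m\perp hm$. This makes $m\in N_{r-1}\cap N'$ a counterexample, contrary to the choice of $r$. So $h^{-1}m=m$, the two letters are equal, and $b'=hb$. Now $K$ and $h$ both preserve the block $D$, and so $D\in I(R)$ by (B1). The orbit $Rb$ lies in $D\cap B_0$. It is therefore a member of $I(R)$ on which $A$ acts trivially. Rigidity gives $hb=b$, contradicting $b'\neq b$. This proves \eqref{eq:claim}.

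\smallskip
By Step 3, $H^\circ$ acts trivially on $T$, so every orbit in $T$ has the form $H/L$ with $H^\circ\subset L$. Since $H/H^\circ\in I(H)$ and $I$ is saturated, all of these orbits lie in $I(H)$. Hence so does $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:self}]
The conditions are necessary by Proposition~\ref{prop:necessary}. If they hold, then Proposition~\ref{prop:sufficient} and Lemma~\ref{lem:EO} show that $E\cO_N$ is a reduced $\Ninfty$ operad with indexing system $I$, and it acts on itself.

Now let $G$ be finite. If $G$ is cyclic, then every $H$ equals $\langle K,h\rangle$ for some $h$, so condition (2) always holds. If $G$ is not cyclic, let $I$ consist of the trivial $G$-sets and all finite $H$-sets for $H\neq G$. This is a saturated indexing system. It contains $\langle h\rangle/e$ for every $h\in G$, but it does not contain $G/e$.
\end{proof}

\appendix

\section{Point-set topology}

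We use standard properties of compactly generated weak Hausdorff spaces, for which see \cite[Appendix A]{Schwede}. The quotient by a closed equivalence relation is again such a space, and finite products of quotient maps are quotient maps. Geometric realization stays in the category and preserves finite products.

\begin{lemma}\label{lem:closed}
The quotient $N=F_J(M)$ is weak Hausdorff, its multiplication and the actions of $G$ and $M$ are continuous, and $\perp$ is closed in $N\times N$.
\end{lemma}

\begin{proof}
Let $W=\coprod_k(M\times B)^k$ be the space of words. A word of length $k$ has at most $k!$ rearrangements, so two equivalent words of length $k$ are joined by fewer than $k!$ swaps. Fix a sequence of adjacent transpositions. The words on which every step is an allowed swap form a closed set, because $\perp$ is closed in $M\times M$. So in each length the equivalence relation is a finite union of closed sets. Thus $N$ is weak Hausdorff, and the structure maps of $W$ descend to continuous maps.

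The relation on $B$ of being distinct points of one block is closed. Indeed, its preimage in $(G\times T)^2$ consists of the $(g,t,g',t')$ for which $g^{-1}g'$ lies in the closed set $\{h\in H\mid ht'\neq t\}$. Two words represent related elements of $N$ exactly when allowed swaps bring them to words that agree before some position, and that have letters $[m,b]$ and $[m,b']$ in that position with $b,b'$ distinct points of one block. For words of given lengths, this is again a finite union of closed conditions. So $\perp$ has closed preimage under the quotient map $W\times W\to N\times N$.
\end{proof}

\begin{lemma}\label{lem:E}
Let a topological group $\Gamma$ act on a space $X$. Then $(EX)^\Gamma$ is empty if $X^\Gamma$ is empty, and it is contractible otherwise.
\end{lemma}

\begin{proof}
Every point of $EX$ has a unique representative $((x_0,\dots,x_k),t)$ with the tuple nondegenerate and $t$ in the interior of $\Delta^k$. If the point is fixed, then uniqueness shows that $x_0$ is fixed. Conversely, if $x\in X^\Gamma$, then
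\[
\big((x_0,\dots,x_k),t\big)\longmapsto\big((x,x_0,\dots,x_k),(s,(1-s)t)\big),\qquad0\leq s\leq1,
\]
is a $\Gamma$-equivariant contraction of $EX$ to the vertex $x$. It restricts to a contraction of the fixed points.
\end{proof}

\end{document}
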